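\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{porism}[proposition]{Porism}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Z}{\mathbf{Z}}

\title{A straightening law for bordered tableaux\\ and Rota's basis conjecture.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Rota's basis conjecture in the odd dimensions $n=p$ and $n=p+2$, where $p$ is an odd prime, for bases of $\Z^n$ and more generally for bases in characteristic zero that remain bases modulo~$2$. In particular it holds for all graphic and all regular matroids of these ranks. The Alon--Tarsi conjecture, which concerns only even orders, is shown to imply Rota's conjecture for regular matroids of every rank. A straightening law reduces the problem to the choice of a single transversal, and an algorithm valid over any field makes that choice. The same alternating sums show that, for all large $n$, any $n$ bases of an $n$-dimensional space of characteristic zero have at least $n-n^{0.525}$ disjoint transversal bases.
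\end{abstract}

\section{Introduction}

Huang and Rota in~\cite{HR} conjecture that any $n$ bases of an $n$-dimensional vector space can be written as the rows of a square tableau whose columns are also bases. The conjecture belongs to the theory of straightening in the letterplace superalgebra of Grosshans, Rota and Stein~\cite{GRS}, the setting also of Taylor's algorithm for row-convex tableaux~\cite{Tay}. It is the square case of the wide partition conjecture of Chow and Taylor~\cite{CFGV}.

Huang and Rota, and later Onn~\cite{Onn}, showed that in characteristic zero it suffices for one straightening coefficient to be nonzero. This coefficient is the number $a_n$ of even Latin squares of order $n$ minus the number of odd ones. Alon and Tarsi~\cite{AT} conjecture that $a_n\ne0$ for every even $n$. Drisko~\cite{Dr} and Glynn~\cite{Gl} proved this for $n=p+1$ and $n=p-1$, where $p$ is an odd prime.

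For odd $n>1$ the coefficient is zero. Bollen and Draisma~\cite{BD} showed that this reflects a real difference: over the complex numbers, in odd dimension, the rows cannot always be arranged one at a time without knowledge of the later rows. Aharoni and Kotlar~\cite{AK} found a substitute identity involving a permanent. From an odd analogue of the Alon--Tarsi conjecture they obtained $n-1$ of the $n$ columns. The full conjecture is known in dimension three~\cite{Ch}, and for strongly base orderable~\cite{Wi} and paving~\cite{GH} matroids. To our knowledge it was not known in any infinite set of odd ranks even for graphic matroids, where it asks that $n$ spanning trees on $n+1$ vertices be rearranged into $n$ rainbow spanning trees.

The present paper obtains the last column. We show that if $a_{n-1}\ne0$, then Rota's conjecture holds in dimension $n$ for any bases in characteristic zero that remain bases modulo~$2$ (Theorem~\ref{odd}). So it holds for bases of $\Z^n$, and for regular matroids, whenever $n$ is within one of $p-1$ or $p+1$ from above. Together with the known even cases, this covers the ranks $p-1$, $p$, $p+1$, $p+2$, and hence every rank up to~$25$. If the Alon--Tarsi conjecture is true, every rank is covered.

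A second result holds for all bases in characteristic zero. If $m\le n$ and $a_m\ne0$, then $m$ of the $n$ columns can be made bases (Theorem~\ref{complete}). This gives $n-n^{0.525}$ disjoint transversal bases for all large $n$. The best earlier bounds of which we know are $(\frac12-o(1))n$, due to Buci\'c, Kwan, Pokrovskiy and Sudakov~\cite{BKPS}, and $(1-o(1))n$, due to Montgomery and Sauermann~\cite{MS}. Those bounds hold for all matroids, and ours does not. We do not prove Rota's conjecture in general, and we prove no new case of the Alon--Tarsi conjecture.

Section~\ref{sect:background} collects the results we quote. The alternating sums used throughout are constructed in Section~\ref{sect:sums}, and the bound on disjoint transversals is deduced in Section~\ref{sect:packing}. Section~\ref{sect:law} proves the straightening law, a form of the identity of~\cite{AK}. It shows that everything depends on choosing the first column so that a certain permanent is nonzero. Section~\ref{sect:algorithm} contains the main new step, an algorithm that finds a transversal basis whose dual covectors also form a basis. In Section~\ref{sect:odd} we run this algorithm in characteristic~$2$, where permanents are determinants.

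\section{Brackets and Latin squares}
\label{sect:background}

Throughout, $K$ is a field of characteristic zero and $V$ is a $K$-vector space of dimension $n$. We fix a nonzero alternating $n$-linear form on $V$ and write it as the \emph{bracket} $[v_1,\ldots,v_n]$. A bracket is nonzero exactly when its entries form a basis.

\begin{definition}
Let $B_1,\ldots,B_n$ be bases of $V$, regarded as disjoint indexed families. A \emph{transversal} consists of one element of each $B_i$. It is a \emph{transversal basis} if it is a basis of $V$. A \emph{Rota tableau} is an $n\times n$ tableau whose $i$th row is an ordering of $B_i$ and whose columns are bases.
\end{definition}

Rota's conjecture says that a Rota tableau always exists. The same definitions apply to $n$ bases of a matroid of rank $n$.

If $b$ belongs to a basis $B$, we write $b^*$ for the corresponding element of the dual basis. Thus $b^*(b)=1$ and $b^*$ vanishes on the rest of $B$. The covector $b^*$ depends on $B$, which will always be the given basis from which $b$ was taken.

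Each row and each column of a Latin square on $1,\ldots,m$ is a permutation. The \emph{sign} of the square is the product of the signs of these $2m$ permutations. Let $a_m$ be the sum of the signs of all Latin squares of order $m$. For odd $m>1$, exchanging two rows reverses the sign, so $a_m=0$.

We quote two results.

\begin{theorem}[Drisko~\cite{Dr}, Glynn~\cite{Gl}]\label{DG}
If $p$ is an odd prime, then $a_{p+1}\ne0$ and $a_{p-1}\ne0$.
\end{theorem}

\begin{theorem}[Baker, Harman and Pintz~\cite{BHP}]\label{primes}
For all sufficiently large $x$, the interval $[x-x^{0.525},x]$ contains a prime.
\end{theorem}

\section{Tableaux with alternated rows}
\label{sect:sums}

We consider tableaux with $n$ rows and $m$ columns, where $1\le m\le n$. Put $k=n-m$. The top $k$ rows are held fixed, and each row of the square below them is alternated.

\begin{definition}\label{phi}
Let $X=(x_{ij})$ be a $k\times m$ tableau and $Y=(y_{ij})$ an $m\times m$ tableau, both with entries in $V$. Define
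\begin{equation}\label{phidef}
\Phi(X;Y)=\sum_{\sigma_1,\ldots,\sigma_m\in S_m}\ \prod_{i=1}^m\sgn(\sigma_i)\
\prod_{j=1}^m\,[x_{1j},\ldots,x_{kj},\,y_{1\sigma_1(j)},\ldots,y_{m\sigma_m(j)}].
\end{equation}
\end{definition}

For $k=0$ this is the sum considered in~\cite{HR} and~\cite{Onn}. If $\Phi(X;Y)\ne0$, then some term is nonzero. Hence the rows of $Y$ can be reordered so that, with $X$ placed on top, all $m$ columns are bases.

The sum is multilinear and alternating in the entries of each row of $Y$. It is therefore a multilinear function of the extensors
\[
\alpha_i=y_{i1}\wedge\cdots\wedge y_{im}\in\Lambda^mV,\qquad 1\le i\le m.
\]
We write $\Phi(X;\alpha_1,\ldots,\alpha_m)$ for this function on $(\Lambda^mV)^m$.

\begin{proposition}\label{symmetric}
If $m$ is even, then $\Phi(X;\alpha_1,\ldots,\alpha_m)$ is symmetric in $\alpha_1,\ldots,\alpha_m$.
\end{proposition}

\begin{proof}
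Exchange two rows of $Y$, and exchange the two corresponding summation indices $\sigma_i$. In each term of~(\ref{phidef}) this transposes two entries in each of the $m$ brackets. So the sum is multiplied by $(-1)^m=1$.
\end{proof}

\begin{proposition}\label{diagonal}
If $\alpha=u_1\wedge\cdots\wedge u_m$, then
\[
\Phi(X;\alpha,\ldots,\alpha)=a_m\prod_{j=1}^m\,[x_{1j},\ldots,x_{kj},u_1,\ldots,u_m].
\]
\end{proposition}

\begin{proof}
Take every row of $Y$ to be $u_1,\ldots,u_m$. If a column of the array $L=(\sigma_i(j))$ has a repeated entry, then the corresponding bracket is zero. Otherwise $L$ is a Latin square. Sorting the $u$'s in the $j$th bracket then produces the sign of the $j$th column of $L$, and the factors $\sgn(\sigma_i)$ are the signs of its rows.
\end{proof}

\section{Disjoint transversal bases}
\label{sect:packing}

Proposition~\ref{diagonal} evaluates $\Phi$ at extensors that have nothing to do with the given bases. This is enough, because the $m$-element subsets of any basis span $\Lambda^mV$.

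\begin{theorem}\label{complete}
Suppose that $1\le m\le n$ and $a_m\ne0$. Then any $n$ bases of $V$ have $m$ disjoint transversal bases.
\end{theorem}

\begin{proof}
Call the bases $B_1,\ldots,B_n$ and put $k=n-m$. We first fill a $k\times m$ tableau $X$ row by row. Choose $x_{ij}\in B_i$ different from $x_{i1},\ldots,x_{i,j-1}$ and outside the span of $x_{1j},\ldots,x_{i-1,j}$. These conditions exclude at most $(j-1)+(i-1)\le n-2$ elements of $B_i$, so the choice is possible. The columns of $X$ are linearly independent.

For each $j$, the bracket $[x_{1j},\ldots,x_{kj},u_1,\ldots,u_m]$ is thus a nonzero polynomial function of $u_1,\ldots,u_m$. Since $K$ is infinite, some choice of $u_1,\ldots,u_m$ makes all $m$ of these brackets nonzero. By Proposition~\ref{diagonal}, the multilinear function $\Phi(X;\alpha_1,\ldots,\alpha_m)$ is not identically zero.

The wedge products of the $m$-element subsets of $B_{k+i}$ form a basis of $\Lambda^mV$. Use this basis in the $i$th argument. A nonzero multilinear function is nonzero on some tuple of basis elements. So there is a tableau $Y$, whose $i$th row consists of $m$ distinct elements of $B_{k+i}$, with $\Phi(X;Y)\ne0$. The columns of a nonzero term of~(\ref{phidef}) are $m$ disjoint transversal bases.
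\end{proof}

The case $m=n$ is the theorem of Huang and Rota.

\begin{corollary}\label{packing}
For all sufficiently large $n$, any $n$ bases of an $n$-dimensional vector space of characteristic zero have at least $n-n^{0.525}$ disjoint transversal bases.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{primes} with $x=n-1$. It gives an odd prime $p$ with $n-n^{0.525}\le p+1\le n$. By Theorem~\ref{DG} we may take $m=p+1$ in Theorem~\ref{complete}.
\end{proof}

Theorem~\ref{complete} gives no control over the entries that are left out. The rest of the paper supplies this control when only one column remains.

\section{A straightening law for bordered squares}
\label{sect:law}

From now on $n=m+1$ with $m$ even, and we number the rows $0,1,\ldots,m$. The tableau $X$ is a single row $x_1,\ldots,x_m$, which borders the square $Y$.

Every element of $\Lambda^mV$ is now decomposable. Sending $u_1\wedge\cdots\wedge u_m$ to the covector $v\mapsto[v,u_1,\ldots,u_m]$ defines an isomorphism $\Lambda^mV\to V^*$, which we write as $\alpha\mapsto\omega_\alpha$.

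\begin{proposition}\label{law}
For $n=m+1$ with $m$ even,
\[
\Phi(x_1,\ldots,x_m;\,\alpha_1,\ldots,\alpha_m)
=\frac{a_m}{m!}\,\per\big(\omega_{\alpha_i}(x_j)\big)_{1\le i,j\le m}.
\]
\end{proposition}

\begin{proof}
Both sides are multilinear and symmetric in the $\alpha_i$, the left side by Proposition~\ref{symmetric}. When all the $\alpha_i$ equal $\alpha$, both sides equal $a_m\prod_j\omega_\alpha(x_j)$, the left side by Proposition~\ref{diagonal}. In characteristic zero a symmetric multilinear function is determined by its values on the diagonal.
\end{proof}

An identity of this kind is the basis of~\cite{AK}. There the constant is a signed count of \emph{reduced} Latin squares of order $n$, those whose first row and first column are in natural order. The two constants agree.

\begin{porism}
For odd $n\ge3$, the sum of the signs of the reduced Latin squares of order $n$ is $a_{n-1}/(n-1)!$.
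\end{porism}

\begin{proof}
Take a basis $e_0,\ldots,e_m$ with bracket $1$. Let $x_j=e_j$, and let the $i$th row of $Y$ list the $e_l$ with $l\ne i$ in increasing order. Then $\omega_{\alpha_i}=(-1)^ie_i^*$. After the column $e_0,\ldots,e_m$ is adjoined on the left, the nonzero terms of~(\ref{phidef}) correspond to the reduced Latin squares. Row $i$ of such a square has sign $(-1)^i\sgn(\sigma_i)$. Cancel the factor $\prod_i(-1)^i$ from both sides of Proposition~\ref{law}.
\end{proof}

We use the straightening law in the following form.

\begin{corollary}\label{criterion}
Suppose that $m$ is even and $a_m\ne0$. Let $B_0,\ldots,B_m$ be bases of $V$, and let $b_0,\ldots,b_m$ be a transversal basis. Let $x_1,\ldots,x_m$ be the elements of $B_0$ other than $b_0$. If
\begin{equation}\label{percond}
\per\big(b_i^*(x_j)\big)_{1\le i,j\le m}\ne0,
\end{equation}
then there is a Rota tableau with first column $b_0,\ldots,b_m$.
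\end{corollary}

\begin{proof}
For $1\le i\le m$, let the $i$th row of $Y$ list the elements of $B_i$ other than $b_i$. The covector $\omega_{\alpha_i}$ vanishes on these elements and not on $b_i$, so it is a nonzero multiple of $b_i^*$. By Proposition~\ref{law}, $\Phi(X;Y)\ne0$. A nonzero term of~(\ref{phidef}) supplies the remaining $m$ columns.
\end{proof}

Not every transversal basis can serve as the first column.

\begin{example}\label{K4}
Represent the edge $uv$ of the complete graph on $0,1,2,3$ by the vector $e_u-e_v\in\Z^3$, where $e_0=0$. Take the rows of
\[
\begin{array}{c|cc}
20&10&32\\
30&20&13\\
10&30&21
\end{array}
\]
as $B_0,B_1,B_2$. The first column is a spanning tree. In the other two columns the rows are the three perfect matchings. Every transversal of these matchings is a star or a triangle, and the complement of a star is a triangle. So this first column cannot be completed.

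Correspondingly, the covectors $b_i^*$ are $(0,1,1)$, $(1,0,1)$, $(1,1,0)$, and the permanent in~(\ref{percond}) is that of
$\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, which is zero. Notice that the three covectors are dependent modulo~$2$.
\end{example}

\section{An algorithm for the first column}
\label{sect:algorithm}

In this section $F$ is a field of arbitrary characteristic and $E$ is a finite-dimensional $F$-vector space. We look for a transversal basis whose dual covectors are also independent. The recursion passes to subspaces and quotients, so it needs a more general input than bases.

\begin{definition}
A \emph{resolution} of $E$ is a finite indexed family $R$ of pairs $(u,\xi)\in E\times E^*$ such that
\[
v=\sum_{(u,\xi)\in R}\xi(v)\,u\qquad\text{for all }v\in E.
\]
\end{definition}

A basis $B$ gives the resolution consisting of the pairs $(b,b^*)$ with $b\in B$.

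\begin{definition}
Let $R_1,\ldots,R_r$ be resolutions of $E$. A \emph{rainbow path} is a sequence of pairs $(u_1,\xi_1),\ldots,(u_\ell,\xi_\ell)$, with $\ell\ge1$, taken from resolutions with distinct indices, such that $\xi_{s+1}(u_s)\ne0$ for $1\le s<\ell$. It is a \emph{rainbow cycle} if also $\xi_1(u_\ell)\ne0$.
\end{definition}

Taking traces shows that $\sum\xi(u)=\dim E$ for every resolution. In characteristic zero, every resolution of a nonzero space therefore contains a cycle of length one. This fails in the characteristic we need.

\begin{example}
Over the field with two elements, let $E$ have dimension two. Pair each of its three nonzero vectors with the nonzero covector that vanishes on it. These three pairs form a resolution with no cycle of length one.
\end{example}

The next lemma is a linear analogue of the elementary fact that $r$ directed cycles on $r$ vertices contain a rainbow cycle.

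\begin{lemma}\label{cycle}
If $r\ge\dim E\ge1$, then any $r$ resolutions of $E$ admit a rainbow cycle.
\end{lemma}

\begin{proof}
We use induction on $\dim E$. Since $E\ne0$, the resolution $R_1$ contains a pair $(u_1,\xi_1)$ with $u_1\ne0$ and $\xi_1\ne0$. For a set $J$ of indices containing $1$, consider the rainbow paths that start at this pair and use only resolutions indexed by $J$. Let $U_J$ be the span of the last vectors of these paths.

The set $J=\{1\}$ satisfies $\dim U_J\ge|J|$. Choose $J$ maximal under inclusion with this property, and put $U=U_J$. For $i\notin J$, maximality gives
\[
\dim U_{J\cup\{i\}}\le|J|\le\dim U.
\]
Since $U\subseteq U_{J\cup\{i\}}$, we have $U_{J\cup\{i\}}=U$.

If $\xi_1$ does not vanish on $U$, then it is nonzero on the last vector of one of the paths. That path is a rainbow cycle, and we are done. So assume that $\xi_1$ vanishes on $U$. Then $0\ne U\ne E$.

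Let $i\notin J$, and let $(u,\xi)\in R_i$ be a pair such that $\xi$ does not vanish on $U$. Then $\xi$ is nonzero on the last vector of one of the paths, and $(u,\xi)$ extends that path. Hence $u\in U_{J\cup\{i\}}=U$. It follows that, for all $v\in E$,
\[
v\equiv\sum_{(u,\xi)\in R_i,\ \xi|_U=0}\xi(v)\,u\pmod U.
\]
So the pairs of $R_i$ whose covectors vanish on $U$ induce a resolution of $E/U$.

The number of indices outside $J$ is $r-|J|\ge\dim E-\dim U$. By induction, the induced resolutions of $E/U$ admit a rainbow cycle. Passing to the quotient does not change the values $\xi(u)$ among these pairs, so the same pairs form a rainbow cycle in $E$.
\end{proof}

\begin{lemma}\label{shortest}
If $(u_1,\xi_1),\ldots,(u_\ell,\xi_\ell)$ is a rainbow cycle of minimal length, then the matrix $(\xi_t(u_s))$ is nonsingular.
\end{lemma}

\begin{proof}
Read the subscripts modulo $\ell$. Suppose that $\xi_t(u_s)\ne0$ with $t\not\equiv s+1$. Then the pairs numbered $t,t+1,\ldots,s$ form a shorter rainbow cycle, which is impossible. So the matrix has exactly one nonzero entry in each row and each column.
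\end{proof}

The algorithm in Figure~\ref{alg} removes one shortest cycle at a time.

\begin{figure}[tb]
\framebox{\parbox{0.96\textwidth}{
\textbf{Input}: Resolutions $R_1,\ldots,R_r$ of a space $E$ of dimension $r$.

\textbf{Output}: One pair from each $R_i$, such that the vectors form a basis of $E$ and the covectors form a basis of $E^*$.

\medskip
\textbf{if} $r=0$ \textbf{then} output nothing.

\textbf{else}
\begin{enumerate}
\item Choose a rainbow cycle $(u_1,\xi_1),\ldots,(u_\ell,\xi_\ell)$ of minimal length.
\item Let $W$ be the span of the $u_s$, and let $H$ be the common kernel of the $\xi_s$. Let $P:E\to H$ be the projection along $W$.
\item In each of the $r-\ell$ resolutions not used by the cycle, replace every pair $(u,\xi)$ by $(Pu,\xi|_H)$. Apply \textbf{first-column} to these resolutions of $H$.
\item Output the pairs of the cycle, together with the original pairs corresponding to those returned in Step~3.
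\end{enumerate}
}}
\caption{\textbf{Algorithm first-column}.}\label{alg}
\end{figure}

\begin{proposition}\label{correct}
Algorithm \texttt{first-column} is correct.
\end{proposition}

\begin{proof}
We use induction on $r$. The cycle in Step~1 exists by Lemma~\ref{cycle}. By Lemma~\ref{shortest}, the $u_s$ are independent, the $\xi_s$ are independent, and $E=W\oplus H$. So $P$ is defined and $\dim H=r-\ell$.

If $R_i$ is an unused resolution and $v\in H$, then
\[
v=Pv=\sum_{(u,\xi)\in R_i}\xi(v)\,Pu.
\]
Thus Step~3 is applied to $r-\ell$ resolutions of $H$. By induction it selects pairs $(u,\xi)$ such that the vectors $Pu$ form a basis of $H$ and the covectors $\xi|_H$ form a basis of $H^*$.

The kernel of $P$ has basis $u_1,\ldots,u_\ell$. The kernel of the restriction $E^*\to H^*$ has basis $\xi_1,\ldots,\xi_\ell$. Hence the vectors in the output form a basis of $E$, and the covectors form a basis of $E^*$.
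\end{proof}

Applying the algorithm to the resolutions given by bases, we obtain the following.

\begin{theorem}\label{double}
Let $B_1,\ldots,B_n$ be bases of an $n$-dimensional vector space over any field. There is a transversal $b_1,\ldots,b_n$ such that $b_1,\ldots,b_n$ is a basis of the space and $b_1^*,\ldots,b_n^*$ is a basis of its dual. \qed
\end{theorem}

\section{Odd dimensions and regular matroids}
\label{sect:odd}

We return to the field $K$ of characteristic zero and combine the last two sections.

\begin{definition}
A family of bases of $V$ is \emph{unimodular at $2$} if there is a local subring $A\subseteq K$, with residue field of characteristic $2$, such that all the bases span the same $A$-submodule of $V$.
\end{definition}

For instance, take any integer matrices with odd determinants. Their sets of columns are unimodular at $2$, with $A$ the localization of $\Z$ at the prime $2$.

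\begin{theorem}\label{odd}
Let $n\ge3$ be odd and suppose that $a_{n-1}\ne0$. Then any $n$ bases of $V$ that are unimodular at $2$ have a Rota tableau. In particular, this holds when $n=p$ or $n=p+2$ for an odd prime $p$.
\end{theorem}

\begin{proof}
Put $m=n-1$ and call the bases $B_0,\ldots,B_m$. Let $M$ be the free $A$-module of which they are all bases, let $\mathfrak m$ be the maximal ideal of $A$, and let $F=A/\mathfrak m$. Each $b^*$ maps $M$ into $A$. Modulo $\mathfrak m$, each $B_i$ becomes a basis of the $F$-vector space $E=M/\mathfrak mM$, and the covectors $b^*$ become its dual basis.

Apply Theorem~\ref{double} in $E$. It gives $b_i\in B_i$ such that the reductions of $b_0,\ldots,b_m$ form a basis of $E$ and the reductions of $b_0^*,\ldots,b_m^*$ form a basis of $E^*$. The determinant of $b_0,\ldots,b_m$ with respect to $B_0$ is nonzero modulo $\mathfrak m$. So $b_0,\ldots,b_m$ is a transversal basis of $V$.

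List $B_0$ as $x_0=b_0,\ x_1,\ldots,x_m$. The matrix $(b_i^*(x_j))_{0\le i,j\le m}$ has entries in $A$ and is nonsingular modulo $\mathfrak m$. Its top row is $(1,0,\ldots,0)$. Hence
\[
N=\big(b_i^*(x_j)\big)_{1\le i,j\le m}
\]
satisfies $\det N\notin\mathfrak m$. Since $\per N-\det N\in2A\subseteq\mathfrak m$, we have $\per N\ne0$. Corollary~\ref{criterion} now gives a Rota tableau. The last assertion follows from Theorem~\ref{DG}.
\end{proof}

\begin{example}
For the three spanning trees of Example~\ref{K4}, choose the edges $32$, $13$, $10$ instead. They form a spanning tree. Their dual covectors are $(0,0,1)$, $(1,0,0)$, $(1,1,0)$, which are independent modulo $2$. The resulting Rota tableau is
\[
\begin{array}{c|cc}
32&10&20\\
13&20&30\\
10&30&21
\end{array}\ .
\]
\end{example}

A matroid of rank $n$ is \emph{regular} if it is represented by a real matrix with $n$ rows all of whose square minors are $0$ or $\pm1$. Graphic and cographic matroids are regular. Every basis of such a matroid is represented by a basis of $\Z^n$.

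\begin{corollary}\label{regular}
Rota's conjecture holds for bases of $\Z^n$, and for all regular matroids of rank $n$, whenever $n$ is one of $p-1$, $p$, $p+1$, $p+2$ for an odd prime $p$. In particular it holds for all $n\le25$. If the Alon--Tarsi conjecture is true, then it holds for every $n$.
\end{corollary}

\begin{proof}
For even $n$ use Theorem~\ref{complete} with $m=n$, and for odd $n\ge3$ use Theorem~\ref{odd}. The case $n=1$ is trivial. Every even number from $2$ to $24$ is adjacent to an odd prime.
\end{proof}

For bases of $\Z^n$, the conclusion is that the columns are linearly independent; they need not generate $\Z^n$. The same proof applies to any matroid represented by a matrix over a number field whose nonzero maximal minors are units in the ring of integers. In that case take $A$ to be the localization of this ring at a prime above~$2$.

Unimodularity at $2$ is used only to find a transversal basis satisfying~(\ref{percond}). Without that hypothesis there may be none for a prescribed top row.

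\begin{example}
Let $n=5$ and $B_0=\{e_0,\ldots,e_4\}$, with dual basis $z_0,\ldots,z_4$. Let each of $B_1,\ldots,B_4$ be $\{e_0,\ e_1\pm e_2,\ e_3\pm e_4\}$. The permanent in~(\ref{percond}) is the coefficient of a squarefree monomial in the polynomial $b_1^*b_2^*b_3^*b_4^*$. If $b_1,\ldots,b_4$ are independent, this polynomial is divisible by $z_1^2-z_2^2$ or by $z_3^2-z_4^2$, so the permanent is zero. Here the criterion succeeds once $B_1$ is taken as the top row.
\end{example}

We do not know whether, for arbitrary bases in odd dimension, some choice of top row and transversal basis always satisfies~(\ref{percond}). If so, Corollary~\ref{criterion} would extend Theorem~\ref{odd} to all bases in characteristic zero.

\end{document}
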